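\documentclass[page-classic]{epl2}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Topological glass states with nearly extensive configurational entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
Ng, Zhou and Tang proposed that a classical spin system can lose ergodicity without breaking a symmetry, by splitting into topological sectors. We show that such sectors can be almost exponentially numerous in the volume. We construct a translation-invariant, finite-range Ising model in three dimensions whose only periodic Gibbs state at low temperature is exponentially clustering. On a torus of side $L$ it has $\exp[c(L/\ell)^3]$ sectors of lifetime at least $e^{c\ell}$, for mesh sizes $\ell$ from a power of $\ln L$ up to $L/8$. The sectors are rigid networks of flux lines. They look locally like equilibrium and survive every weak translation-invariant perturbation of finite range.
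}

\begin{document}
\maketitle

A glass has a very large number of long-lived states that no simple order parameter tells apart. Ng, Zhou and Tang suggested that topology can produce such states without disorder, and called the result a topological glass\cite{nzt}. In their examples, local constraints divide the ground states into sectors labelled by boundary spins or by the winding numbers of a height field. The number of these sectors grows at most as a power of the system size. Their stability at $T>0$ was discussed by analogy with the XY model.

Rigorous results have come from Wegner's three-dimensional gauge theory\cite{wegner}. Following the simulations of Ref.\cite{poulin}, its holonomy sectors were proved to live for a time $e^{cL}$ in a weak field\cite{stahl}. General weak perturbations are treated in Refs.\cite{thorngren,sengoku}. There are, however, only eight such sectors. Exponentially many stable states are known on expander graphs\cite{placke}. They are also known in a planar model whose couplings are built recursively up to the size of the system\cite{bdlt}. Neither is a translation-invariant Hamiltonian on a Euclidean lattice. Clean plaquette and fracton models\cite{newman,chamon} relax slowly, but their point defects have a finite density at any $T>0$.

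In this paper we obtain a true multiplicity of sectors from a single translation-invariant Hamiltonian at fixed $T>0$. Flux lines of fourteen colors meet at junctions and form a triangulated network of mesh $\ell$. The network is elastically rigid, so that changing its coloring costs a free energy of order $\ell$, and it has exponentially many colorings. Frozen defect networks are an old idea in the theory of coarsening\cite{safran}, in metallic glasses\cite{nelson} and in cosmology\cite{spergel}. In particular, the mechanical stability of triangular networks with even junctions was noted in Ref.\cite{battye}. Our contribution is a spin model in which such networks can be counted and proved to survive thermal fluctuations and perturbations.

\section{The fourteen-color Ising model on a cubic lattice}
Let $\mathcal V$ consist of the six axis vectors and the eight diagonals $(\pm1,\pm1,\pm1)$, and write $\hat v=v/|v|$. The edges are the pairs $e=\{x,x+v\}$ with $x\in\mathbb Z^3$ and $v\in\mathcal V$, and $|e|=|v|$. The plaquettes $p$ are the unit squares and, for each diagonal edge, one quadrilateral that closes it with three axis steps. These quadrilaterals, and a corner $x_p$ of each plaquette, are chosen in a translation-invariant way.

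Each edge carries an Ising spin $s_e$. Each plaquette carries Ising spins $\sigma_{p,a}$ with $a\in\mathbb Z_{14}$. Put $\chi(x)=x_1+x_2+x_3 \bmod 14$ and $\sigma_p^a=\sigma_{p,a-\chi(x_p)}$. The Hamiltonian is
\begin{equation}
H=\frac J2\sum_e|e|\sum_{a}(1-U_e^a)+\sum_xh'_x,\qquad U_e^a=s_e\prod_{p\ni e}\sigma_p^a .
\label{H}
\end{equation}
Here $h'_x$ is the translate to $x$ of an arbitrary function of the spins within a distance $R$ of the origin. It may contain magnetic fields and further exchange terms. We set $K=J/k_BT$ and $\lambda=\max|h'_x|/k_BT$.

A translation by $x$ takes $U_e^a$ to $U_{e+x}^{a+\chi(x)}$, so $H$ is translation invariant. The shift by $\chi$ makes the fourteen \emph{colors} $a$ equivalent whatever $h'$ is. Note that $\chi(v)\in\{\pm1,\pm3\}$ is invertible modulo 14.

Let $\mu$ be the Gibbs distribution on a torus of side $L$, a multiple of 14. The dynamics is any continuous-time single-spin-flip process with detailed balance and rates at most one.

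\begin{theorem}
For every $R$ there are $K_0,\lambda_0>0$ such that the following holds when $K\ge K_0$ and $\lambda\le\lambda_0$.

(i) There is exactly one periodic Gibbs state $\langle\cdot\rangle$. It is translation invariant and its correlations decay exponentially.

(ii) There are $c_*,C_*>0$ with this property. Let $n\ge8$ be a multiple of $4$ such that $\ell=L/n$ satisfies
\begin{equation}
\ell\ge C_*(\ln L)^2\ln\ln L .
\label{range}
\end{equation}
Then there are at least $2^{n^3/2}/(28n^3)$ disjoint, nonempty, translation-invariant sets $A$ of spin configurations, called sectors. Started from $\mu(\cdot|A)$, the dynamics leaves $A$ before time $t$ with probability at most $te^{-c_*\ell}$.

(iii) For every local observable $f$ and every sector, $|\mu(f|A)-\langle f\rangle|\le C_f/\ell^2$.
\end{theorem}

For example, there are $\exp(cL^{3/4})$ sectors of lifetime $\exp(c_*L^{3/4})$. At the lower end of the range (\ref{range}), more than $\exp[L^3/(\ln L)^7]$ sectors outlive every power of $L$.

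In the proof, $c$ and $C$ denote constants that do not depend on $K$ or $h'$, while $c_*$ and $C_*$ may. None depends on $L$ or $\ell$. We fix a small angle $\theta$, then a small $\delta$, then $K_0$ and $\lambda_0$. Given $K$ and $h'$, we fix small numbers $\varepsilon_0\gg\varepsilon\gg\eta\gg\eta'$ in this order. The constant in (\ref{range}) is chosen last, so $\ell$ is as large as needed.

\section{Ground states and thermal fluctuations}
A pair $(e,a)$ with $U^a_e=-1$ is a \emph{bond} of color $a$. The set $F$ of bonds is the \emph{flux}, and $F^a$ is its part of color $a$. The first term of (\ref{H}) equals $JE(F)$, where the energy $E(F)$ is the total length of the bonds.

Let $\partial F^a$ be the set of sites of odd degree in $F^a$, and add sets modulo 2. Since plaquettes are cycles,
\begin{equation}
\partial F^a=\mathcal J\quad\text{for all }a,
\label{closed}
\end{equation}
where the set $\mathcal J$ of \emph{junctions} does not depend on $a$. A flux obeying (\ref{closed}) is \emph{closed}. It is realized by spins exactly when every $F^a+F^b$ is a sum of plaquettes. On the torus this means an even number of crossings of each coordinate plane. All realizable fluxes have equally many spin configurations. A connected closed flux $\gamma$ that is small compared with $L$ is created by a spin flip $\omega_\gamma$ inside its bounding box.

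Two kinds of \emph{local moves} preserve $F$. One flips $\sigma^a$ on the six faces of a unit cube. The other flips all spins of one plaquette together with its four $s_e$. They give the unperturbed model an extensive ground state entropy.

If two configurations have the same flux in a cube, they differ by local moves in a slightly smaller cube. Indeed, moves of the second kind remove $\sigma^0$ from their ratio. The ratio is then trivial on edges and quadrilaterals, and on the squares it is a flat $\mathbb Z_2$ gauge field for each color.

Call a connected component of the flux \emph{small} if its energy is at most $2\delta\ell$. The other components form the \emph{large part}. For a realizable flux $\Gamma$, let $\tilde\mu(\Gamma)$ be the probability that the flux consists of $\Gamma$ and of small components disjoint from it. The next lemma is an adaptation of the gauge averaging of Refs.\cite{thorngren,sengoku}.

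\begin{lemma}
There are translation-covariant functions $\Phi_B$, indexed by lattice cubes $B$ of side $b\ge1$, that depend only on the bonds in $B$ and vanish if there are none. They obey $|\Phi_B|\le\alpha^b$, where $\alpha\to0$ as $K_0\to\infty$ and $\lambda_0\to0$. Moreover
\begin{equation}
\tilde\mu(\Gamma)=\Xi\,e^{O(1)}W(\Gamma),\qquad W(F)=\exp\Big[-KE(F)+\sum_B\Phi_B(F)\Big],
\label{W}
\end{equation}
where $\Xi$ does not depend on $\Gamma$. On the torus the sum is restricted to $b\le\delta\ell$.
\end{lemma}

\emph{Proof.} Write the configuration as $\omega_\Gamma\prod\omega_\gamma$, where $\omega_\Gamma$ has flux $\Gamma$ and $\gamma$ runs over the small components. The sum over $\omega_\Gamma$ is unchanged if we average over all local moves. Expand each $e^{-h'_x/k_BT}-1$ in spin monomials, whose coefficients are at most $2\lambda$. Group the chosen sites into sets connected at a range $C$, so that no move touches two groups. The average retains exactly those terms in which the monomial of each group is invariant.

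For fixed $\omega_\Gamma$ this gives a gas of two kinds of polymers. A component $\gamma$ disjoint from $\Gamma$ has weight $e^{-KE(\gamma)}$, and its size $k$ is its number of bonds. An invariant group of $k$ sites has as weight the product of its coefficients times the value of its monomial on $\omega_\Gamma$. Polymers of the same kind interact by exclusion. Polymers of different kinds interact by a sign, the value of the monomial on $\omega_\gamma$. By the two locality properties above, this sign is $+1$ unless the polymers are within $C\min(k,k')$ of each other. A polymer of size $k$ therefore interacts with at most $kC^{k'}$ polymers of size $k'$.

We use Theorem 1 of Ref.\cite{ueltschi}. It concerns polymers $P$ with complex weights $w$ and pair factors $1+\xi$ of modulus at most one. Suppose that $\sum_{P'}|w(P')\xi(P,P')|e^{k(P')}\le k(P)$ for all $P$. Then the logarithm of the partition function is an absolutely convergent sum over clusters, and the clusters containing $P$ contribute at most $|w(P)|e^{k(P)}$.

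For any fixed $M$, the hypothesis holds with weights multiplied by $e^{Mk}$ once $K_0$ is large and $\lambda_0$ small. So clusters of total size $k$ through a given site contribute at most $Ce^{-Mk}$. Assign each cluster to the cube of side $Ck$ centered at its first site. Cubes with $b>\delta\ell$ contribute $O(1)$ in total. For any other cube $B$, the contribution depends on $\omega_\Gamma$ only through the flux in $B$, and it does not depend on $L$ or $\ell$. Subtracting its value at zero flux defines $\Phi_B$. For bond patterns that are not restrictions of a closed flux we set $\Phi_B=0$. $\square$

Adding a disjoint component $\gamma$ multiplies $W$ by at most $e^{-(K-1)E(\gamma)}$. Hence the large part is empty with probability at least $1-CL^3e^{-\delta\ell}$. For the same reason, given the large part,
\begin{equation}
\mu(\text{some small component has }E>\rho)\le CL^3e^{-\rho}.
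\label{loops}
\end{equation}

The expansion still converges if we add to $H$ a small complex multiple of a local observable $f$, or of a periodic sum of its translates. Take $\ell=L/8\to\infty$ and differentiate with respect to such terms. This gives a translation-invariant limit state with exponential clustering. It also shows that the pressure is differentiable in every periodic local direction, which implies that the periodic Gibbs state is unique\cite{fv}. This proves part (i). Differentiating at fixed large part $\Gamma$ gives
\begin{equation}
|\mu(f|\Gamma)-\langle f\rangle|\le C_f\big(e^{-\mathrm{dist}(\mathrm{supp}f,\Gamma)}+e^{-\delta\ell}\big).
\label{local}
\end{equation}

\section{Flux lines and junctions}
We next describe the pieces from which networks are made. They live on $\mathbb Z^3$. Let $Y_v^j$ be the closed circular cone about $v$ with half-angle $j\theta$, for $j=1,2,4$. We take $\theta$ so small that the cones $Y^4_v$ point in well separated directions, and that the only sites of $Y^4_v$ within distance 4 of the apex are multiples of $v$.

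A \emph{thread} of direction $v$ and color $a$ from $y$ to $z$ is a finite connected flux $\gamma$ with $\partial\gamma^a=\mathcal J+y+z$ and $\partial\gamma^b=\mathcal J$ for $b\ne a$, for some set $\mathcal J$. Its \emph{excess} is
\begin{equation}
X(\gamma)=E(\gamma)-\hat v\cdot(z-y)\ge0 .
\end{equation}
A thread may be \emph{decorated} with finitely many cubes, each containing one of its edges. Then $\hat X$ denotes $X$ plus the sum of their sides.

A \emph{node} is a site $x\ne y,z$ with $\chi(x)=a$ that has two further properties. First, the only bonds at $x$ are two of color $a$, along $\pm v$. Second, the decorated thread lies in $(x-Y^1_v)\cup(x+Y_v^1)$, with $y$ in the first cone and $z$ in the second. Cutting at all nodes divides a thread into node-free threads.

A \emph{star} is a finite flux $S$ with ends $y_v$ and distinct colors $a_v$, one for each $v\in\mathcal V$, such that $\partial S^{a_v}=\mathcal J+y_v$. Its excess is $X(S)=E(S)-\sum_v\hat v\cdot y_v$. This is translation invariant because $\sum_v\hat v=0$.

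A \emph{hub} is a connected star in which each cone $y_v+Y_v^4$ meets $S$ only at $y_v$ and is disjoint from $y_w+Y^2_w$ for all $w\ne v$. It is \emph{tight} if $E(S)\le C_0(X(S)+1)$, where $C_0$ is a large constant. The \emph{standard hub} at $r$ consists of fourteen bonds from $r$ to $y_v=r+v$.

\begin{lemma}
(a) A decorated thread without nodes has $E\le C(\hat X+1)$.

(b) Every star has $X\ge0$, and all its ends lie in one component. From a hub that is not tight one can cut off a thread of color $a_v$ that runs from some $y'$ to $y_v$ inside $y'+Y_v^1$. What remains is a hub of lower energy with end $y'$.
\end{lemma}

\emph{Proof.} (a) Take a self-avoiding path $\pi_0,\dots,\pi_k$ of bonds from $y$ to $z$. A step $w$ of the path contributes $|w|-\hat v\cdot w$ to $X$, which is at least $c$ unless $w=v$. Every other bond contributes its length. Give unit mass to each step different from $v$ and to each other bond, and mass $b$ to each cube. The total mass is at most $C\hat X$. Place the mass of a step at its index. Place the mass of each connected cluster of other bonds and cubes at an index where it touches the path.

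Call $i$ \emph{quiet} if, for all $s\ge1$, the mass within $s$ of $i$ is at most $c\theta s$. Every other index is the center of an interval whose mass is at least $c\theta$ times its half-length. A subfamily of these intervals covers all such indices with overlap at most two. So at most $C\hat X$ indices are not quiet.

If $i$ is quiet, everything placed at $j$ lies within $\theta|j-i|/2$ of $\pi_i+(j-i)v$. The cone condition then holds at $\pi_i$, and its two edges carry one bond each. Suppose one of these bonds has color $a'$. Count the sites of odd degree on the side containing $y$. This shows that $\delta_{ba}+\delta_{ba'}$ has the same parity for all colors $b$, so $a'=a$. Among fourteen consecutive quiet interior indices, one has $\chi(\pi_i)=a$ and is a node. Without nodes we thus have $k\le C(\hat X+1)$.

(b) For each of the seven pairs $\pm v$, the sum $S^{a_v}+S^{a_{-v}}$ has boundary $y_v+y_{-v}$. It therefore contains a self-avoiding path from $y_{-v}$ to $y_v$. These seven paths use different bonds. Hence $X(S)$ is the sum of their excesses and of the energy of the other bonds, and it is nonnegative.

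The number of junctions is odd. So some component $D$ of the graph of other bonds, possibly a single site, contains an odd number of junctions. If $D$ missed the path for $\pm v$, its bonds of color $a_v$ would have an odd number of sites of odd degree, which is impossible. Thus $D$, whose diameter is at most $X$, meets all seven paths.

Pick $o\in D$. The paths split into fourteen arms from $D$ to the ends. The $j$th site of arm $v$ is within $CX$ of $o+jv$. A hub lies within $CX$ of its arms. If it is not tight, some arm has more than $C_1(X+1)$ steps, with $C_1$ as large as we please. As in (a), this arm has a quiet site $y'$ with index between $C_1(X+1)/2$ and $C_1(X+1)$. The bond there has color $a_v$ by the same parity count.

The later part of the arm, with its clusters, lies in $y'+Y^1_v$, and the earlier part lies in $y'-Y_v^1$. The rest of $S$ and the cones $y_w+Y^4_w$ lie within $CX$ of $\bigcup_{w\ne v}(o+Y_w^4)$. For large $C_1$ they miss $y'+Y_v^4$, so we may cut at $y'$. $\square$

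A hub also has a canonical \emph{center}. Contract all its cycles to obtain a tree. The paths joining the ends in the three positive axis directions meet at one vertex of this tree. The center is the lexicographically first site contracted to that vertex. It does not change when threads are attached at the ends.

\section{Line tension}
Put $d_v=v$ for axis vectors and $d_v=v/2$ for diagonals. A \emph{strand} is an undecorated thread that lies in the diamond $(y+Y_v^2)\cap(z-Y_v^2)$ and has $X\le2\delta\ell$.

A strand is \emph{$\rho$-regular} if it can be cut at nodes into pieces of energy at most $\rho$, in such a way that every run of consecutive pieces has $X\le\delta\,\hat v\cdot x+\rho$. Here $x$ is the displacement of the run. The following estimate uses the renewal method of Ornstein--Zernike theory\cite{civ,ist}.

\begin{lemma}
For each $v$ there is a function $\tau_v$, independent of the color, that is homogeneous of degree one and analytic near $d_v$. It obeys $|\nabla\tau_v-K\hat v|\le C$. Its Hessian $A_v$ at $d_v$ is positive semidefinite with kernel $\mathbb Rv$. If $|z-y-\ell d_v|\le\varepsilon_0\ell$, then
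\begin{equation}
\ell^{-2}\le e^{\tau_v(z-y)}\sum_{\text{strands from }y\text{ to }z}W\le C .
\label{OZ}
\end{equation}
Strands that are not $\rho$-regular contribute at most $C\ell^2e^{-c\rho}$ to the middle expression.
\end{lemma}

\emph{Proof.} Let $E_B$ be the energy of the bonds in $B$. Then $\Phi'_B=\Phi_B+\alpha^bE_B$ lies between $0$ and $(C\alpha)^b$. Expanding $\prod_Be^{\Phi'_B}$ writes $W$ as a sum over decorations of the nonnegative weights
\begin{equation}
\hat W=e^{-KE-\sum_B\alpha^bE_B}\prod_{B\in\text{decoration}}(e^{\Phi_B'}-1).
\end{equation}
These weights factorize at nodes.

Call a piece between two consecutive nodes a \emph{link}. Links can be concatenated freely. By translation covariance, their weights are the same at every site with $\chi=a$ and for every color $a$. The only link with $\hat X=0$ consists of fourteen straight steps.

By Lemma 2(a), at most $e^{C(j+1)}$ node-free threads with $\hat X\le j$ start at a given site. For displacement $x$ we have $\hat We^{K\hat v\cdot x}\le e^{-KX}\prod(C\alpha)^b$. Hence, for each fixed $M$,
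\begin{equation}
\sum_{\text{node-free},\ \hat X>0}\hat W\,e^{K\hat v\cdot x}e^{M(\hat X+1)}\to0\qquad(K_0\to\infty,\ \lambda_0\to0).
\label{small}
\end{equation}

Fix a large constant $P$. For $p\perp v$ with $|p|\le P$, define $t(p)$ by requiring that
\begin{equation}
q_p=\hat W\exp\{[K-t(p)]\,\hat v\cdot x+p\cdot x\}
\end{equation}
be a probability distribution on links. By (\ref{small}), $t$ is small and analytic, and the straight link has probability close to one. Differentiation shows that the mean of $x$ is parallel to $\hat v+\nabla t$. It also shows that $\nabla^2t$ is the second moment of $x^\perp-(\hat v\cdot x)\nabla t$ divided by the mean of $\hat v\cdot x$.

Any lattice vector in $\ker\chi$ that is long enough, and within a fixed distance of the ray along $v$, is the displacement of a concatenation of links. To see this, use a path that is straight except near its middle. So link displacements generate $\ker\chi$, and $\nabla^2t$ is positive definite.

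We need a point where $\nabla t=0$. Let $X_0$ be the least excess of a step not parallel to $v$. Under $q_0$, the links with $x^\perp\ne0$ have total probability at most $Ce^{-KX_0}$. Each step of excess $X_0$ gives a link with a single kink and probability at least $ce^{-KX_0}$. By the rotational symmetry of $\mathcal V$ about $v$, the transverse parts of these steps positively span the plane. For $|p|=P$ we obtain
\[
\sum q_0\,(e^{p\cdot x}-1)\ge e^{-KX_0}(ce^{cP}-C)>0 .
\]
Thus $t(p)>t(0)$ on this circle, and $t$ has an interior minimum.

For $x$ near the ray along $v$, we can therefore solve $\nabla t(p)=x^\perp/(\hat v\cdot x)$. Put $\tau_v(x)=[K-t(p)]\hat v\cdot x+p\cdot x$. This is the homogeneous extension of $K$ plus the Legendre transform of $t$, so it has the stated properties.

Now choose $p$ for the displacement $z-y$ and tilt all pieces by the same exponential. The first and last pieces, and threads with no node, have bounded total weight by (\ref{small}). The links in between form a random walk that strictly advances, so it visits a given site with probability at most one. This proves the upper bound.

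A strand has at most $C\ell$ links. By (\ref{small}), the $q_p$-mean of $e^{X-\delta\hat v\cdot x}$ is at most one and that of $e^{E}$ is bounded. The end pieces obey the corresponding bounds with a constant. Markov's inequality and a sum over runs give the estimate for irregular strands.

For the lower bound, take straight end pieces of at most fourteen steps, and choose $p$ for the remaining displacement. Let the walk pause with probability $1/2$ at each step. This leaves its range unchanged and makes it aperiodic on $\ker\chi$. By the local limit theorem\cite{spitzer}, which is uniform for $p$ in a compact set, it hits the target with probability at least $c_*\ell^{-3/2}$. All the resulting threads lie in the diamond. Those with $X>2\delta\ell$ are exponentially rare, by the estimate for runs. $\square$

\section{Networks and topological sectors}
The vectors $d_v$ generate the body-centered cubic lattice $\mathbb B$. Its edges $\{i,i+d_v\}$ triangulate space, and each site has degree fourteen. A \emph{coloring} gives the edges at each site fourteen different colors and has period $n\mathbb Z^3$.

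Take the basis $d_1=\frac12(-1,1,1)$, $d_2=\frac12(1,-1,1)$, $d_3=\frac12(1,1,-1)$. Up to sign, the $d_v$ are the sums of its nonempty subsets. Give each of the seven directions two colors of its own. Let them alternate according to the parity of a coordinate $i_k$ that changes along that direction.

The rhombi spanned by $d_1$ and $d_2$ at sites with $i_1,i_2$ even are disjoint and two-colored. There are $n^3/2$ of them per period. Exchanging the two colors on any subset of them gives $2^{n^3/2}$ colorings, and we use only these. In each, the edges of any two colors cross a coordinate plane of the torus an even number of times. This holds before the exchanges because the pattern has period $2\mathbb Z^3$ and $4$ divides $n$. An exchange only adds a contractible cycle.

A \emph{net} with a given coloring is a flux on the torus assembled as follows.
\begin{itemize}
\item For each $i\in\mathbb B$ there is a tight hub $S_i$ with the prescribed colors and with $X(S_i)\le\eta\ell$.
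\item For each edge of $\mathbb B$ there is a strand of the prescribed color, from the end $y_v$ of $S_i$ to the end $y_{-v}$ of $S_{i+d_v}$.
\item Shifting the labels by $nx$, with $x\in\mathbb Z^3$, shifts all pieces by $Lx$.
\item The centers $r_i=\ell(i+u_i)$ are \emph{admissible}, meaning that
\end{itemize}
\begin{equation}
|D_vu_i|\le\varepsilon,\qquad D_vu_i=u_{i+d_v}-u_i .
\end{equation}
Since $\theta$, $\varepsilon$ and $\eta$ are small, the pieces meet only at their ends. By the crossing property, a net is realizable.

A net determines its coloring and its centers up to a translation of the labels. Indeed, by Lemma 2(a) a cycle inside a strand has length at most $C\delta\ell$, and cycles inside hubs are shorter still. Any other cycle traverses a strand and is longer than $\ell/2$. Contract the short cycles and delete dangling trees. Each strand becomes a path, whose edges carry either its color or the other thirteen. The branch points form well separated groups, one for each hub, and the centers can be read off from them.

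Call two colorings equivalent if they differ by a translation of $\mathbb B$ and a cyclic shift of the colors. A \emph{sector} is the set of spin configurations whose large part is a net with coloring in a given class. Sectors are disjoint and translation invariant. There are at least $2^{n^3/2}/(28n^3)$ of them. A net occupies at most $CL^3/\ell^2$ sites, so averaging (\ref{local}) over translations proves part (iii).

From now on we fix a coloring. We regard $r=(r_i)$ as defined modulo a common shift by $L\mathbb Z^3$. Let $Z(r)$ be the sum of $W$ over the nets with centers $r$. In $\sum_rZ(r)$ each net is counted between $1$ and $2n^3$ times. Define
\begin{equation}
G(r)=\ln Z(r)+\sum_{i,v}\tau_v(r_{i+d_v}-r_i).
\label{G}
\end{equation}
Here and below, $i$ runs over one period and $v$ over one vector from each pair $\pm v$.

\begin{lemma}
If admissible $r$ and $r'$ differ at $N$ labels, then $|G(r)-G(r')|\le CN\ln\ell$. Moreover, consider the nets with centers $r$ that cannot be assembled from $\rho$-regular strands and hubs with $X\le\rho$. They contribute at most $L^Ce^{-c\rho}Z(r)$ to $Z(r)$.
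\end{lemma}

\emph{Proof.} First we show that $W$ almost factorizes. By the definition of a hub, a site of a strand at distance $s$ from the nearer end is at distance at least $cs$ from all other pieces. So at most $Cb^3$ cubes of side $b\le\delta\ell$ contain edges of a given strand and of another piece. No such cube meets two hubs. Removing $k$ pieces from a net therefore splits $W$ into their weights and the weight of the remainder, up to a factor $e^{O(k)}$.

Let $I$ consist of the labels where $r\ne r'$ and their neighbors, so that $|I|\le15N$. For each net with centers $r$ fix one assembly. Remove the hubs in $I$ and the strands attached to them, and mark the free ends of the remainder. For a fixed marked remainder, sum over the removed strands using (\ref{OZ}).

Replacing an end $y_v$ of $S_i$ by $r_i$ in the argument of $\tau_v$ produces a factor $\exp[K\hat v\cdot(y_v-r_i)+O(E(S_i))]$. Together with $W(S_i)$, the fourteen such factors give at most
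\begin{equation}
\exp[-KX(S_i)+CE(S_i)].
\label{hubweight}
\end{equation}
There are at most $e^{C(j+1)}$ tight hubs with a given center and $X\le j$. So the sum of (\ref{hubweight}) is bounded, and its part with $X>\rho$ is at most $Ce^{-\rho}$.

Conversely, attach to the same remainder standard hubs at the points $r'_i$, $i\in I$, and arbitrary strands. This produces nets with centers $r'$, whose total weight is bounded below using (\ref{OZ}). Each arises from at most $\ell^{C|I|}$ marked remainders, because the net and the positions of the free ends determine the remainder.

On edges that leave $I$, the factors $e^{-\tau_v}$ are the same in both estimates and $r=r'$. On edges inside $I$, they are the factors that (\ref{G}) compensates. Hence $G(r)\le G(r')+C|I|\ln\ell$, and the same holds with $r$ and $r'$ exchanged.

For the second statement take $r'=r$ and $I=\{i\}$. Restrict the first sum to $X(S_i)>\rho$ or to an irregular adjacent strand, and then sum over $i$. $\square$

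\section{Rigidity of the network}
The uncertainty in Lemma 4 adds up to $n^3\ln\ell$, which can far exceed the barrier of order $\ell$. A global comparison of energy and entropy therefore cannot exclude a large strain at one place. We localize the comparison with Campanato's iteration from elliptic regularity theory\cite{giaquinta}. (Regularity theory is applied to a different Gibbs measure in Ref.\cite{garban}.)

\begin{lemma}
The admissible $r$ with $\max|D_vu_i|>\varepsilon/2$ carry a fraction at most $2L^4e^{-\eta'\ell/2}$ of $\sum_rZ(r)$.
\end{lemma}

\emph{Proof.} We first remove the constraint of admissibility. Expand $\tau_v(d_v+Du)$ in $Du$. The linear terms sum to zero, because $\sum_iD_vu_i=0$ and $\tau_v$ does not depend on the color. For admissible $r$ the sum in (\ref{G}) is thus a constant plus $\ell\mathcal E(u)$, where
\begin{equation}
\mathcal E(u)=\sum_{i,v}\Big[\tfrac12D_vu_i\cdot A_vD_vu_i+\psi_v(D_vu_i)\Big].
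\end{equation}
We cut off the cubic remainder $\psi_v$ smoothly between the radii $\varepsilon$ and $2\varepsilon$. Then $\mathcal E$ is defined for all real $u$, and $|\nabla^2\psi_v|\le C_*\varepsilon$ everywhere.

Extend $G$ to all lattice-valued $r$ as the minimum of $G(r')+CN(r,r')\ln\ell$ over admissible $r'$. Here $N(r,r')$ is the least number of labels at which representatives of $r$ and $r'$ differ. The bound of Lemma 4 then holds for all $r$. Let $\nu$ be the probability distribution proportional to $e^{-\ell\mathcal E+G}$. On admissible $r$ it is proportional to $Z(r)$. It suffices to show that $\nu(\max|Du|>\varepsilon/2)\le L^4e^{-\eta'\ell/2}$.

The triangles of $\mathbb B$ give a Korn inequality. For periodic or finitely supported $\phi$,
\begin{equation}
\sum_{i,v}D_v\phi\cdot A_vD_v\phi\ge c_*\sum_{i,v}|D_v\phi|^2 .
\label{korn}
\end{equation}
To prove it, fix a wave vector $k$ and choose $v$ to maximize $|e^{ik\cdot d_v}-1|$. We can write $d_v=d_w+d_{w'}$ with neither term parallel to $v$. One of the two terms, say $w$, has $|e^{ik\cdot d_w}-1|$ at least half the maximum. Since $A_v+A_w$ is positive definite, (\ref{korn}) follows. For small $\varepsilon$, the second variation of $\mathcal E$ is then comparable to $\sum|D\phi|^2$.

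Let $Q$ be the set of labels in a cube of side $m\le n/2$. For $m=n$, let $Q$ be all labels but one. Fix $u$ outside $Q$, and let $u^*$ be the real minimizer of $\mathcal E$ with these outside values. Rounding $\ell(i+u_i^*)$ to lattice sites raises $\ell\mathcal E$ by at most $C_*|Q|/\ell$. Summing Gaussians along a spanning tree gives $\sum_ue^{-\ell[\mathcal E(u)-\mathcal E(u^*)]/2}\le\ell^{C|Q|}$. Finally, $G$ varies by at most $C|Q|\ln\ell$. Therefore
\[
\nu\big(\ell[\mathcal E(u)-\mathcal E(u^*)]\ge y\big)\le\ell^{C|Q|}e^{-y/2}.
\]

We use cubes centered at all labels, with sides $\kappa^jn/2\ge1$ for a ratio $\kappa$ fixed below, and also the case $m=n$. Except with probability $L^4e^{-\eta'\ell/2}$, all of them satisfy
\begin{equation}
\mathcal E(u)\le\mathcal E(u^*)+\zeta_mm^3,\qquad \zeta_m=\frac{C\ln\ell}{\ell}+\frac{\eta'}{m^3}.
\label{almost}
\end{equation}
The rest of the proof is deterministic.

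Fix a label and let $Q_m$ be the cube of side $m$ centered there. Let $\|\cdot\|_m$ be the root mean square over the edges touching $Q_m$. Identify a $3\times3$ matrix $M$ with the edge field $Md_v$. Put $\Omega(m)=\min_M\|Du-M\|_m$, with minimizer $M_m$.

Let $\bar u$ agree with $u$ outside $Q_m$ and minimize the quadratic part of $\mathcal E$. Put $\phi=u-\bar u$. The quadratic parts of $\mathcal E(u)$ and $\mathcal E(\bar u)$ differ by $\frac12\sum D\phi\cdot AD\phi$. From $\psi_v(D_vu)-\psi_v(D_v\bar u)$ we may subtract $\nabla\psi_v(M_md_v)\cdot D_v\phi$, whose sum over $i$ vanishes. The result is at most $C_*\varepsilon|D\phi|(|Du-M_m|+|D\phi|)$ in modulus. Now (\ref{korn}) and (\ref{almost}) give
\begin{equation}
\|D\phi\|_m\le C_*\big[\sqrt{\zeta_m}+\varepsilon\,\Omega(m)\big].
\label{compare}
\end{equation}

The function $\bar u_i-M_mi$ solves a linear difference equation with constant coefficients in $Q_m$, and so do its differences. For a solution $f$ and a scalar cutoff $g$ supported inside the region of validity, summation by parts gives
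\[
\sum D_v(gf)\cdot A_vD_v(gf)=\sum(D_vg)^2\,f_i\cdot A_vf_{i+d_v}.
\]
With (\ref{korn}), this bounds $Df$ in mean square by $C_*/m$ times $f$ on a larger cube. Apply this to successive differences and use the discrete Sobolev inequality. It follows that the second differences of $\bar u$ in $Q_{m/2}$ are at most $C_*m^{-1}\|D\bar u-M_m\|_m$.

As long as $\kappa m$ exceeds a constant, we obtain
\begin{equation}
\Omega(\kappa m)\le C_*\kappa\|D\bar u-M_m\|_m+C_*\kappa^{-3/2}\|D\phi\|_m\le\tfrac12\Omega(m)+C_*\sqrt{\zeta_m}.
\label{iterate}
\end{equation}
For the last step we fix $\kappa$ small, then $\varepsilon$ small, and use (\ref{compare}). We also have $|M_{\kappa m}-M_m|\le C_*\Omega(m)$.

For $m=n$ the minimizer $u^*$ is constant, so (\ref{almost}) gives $\Omega(n/2)+|M_{n/2}|\le C_*\sqrt{\zeta_n}$. Iterate (\ref{iterate}) down to cubes of bounded side. At the chosen label this yields
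\begin{equation}
|Du|\le C_*\sum_{\text{scales }m}\sqrt{\zeta_m}\le C_*\Big[\ln n\,\sqrt{\frac{\ln\ell}{\ell}}+\sqrt{\eta'}\Big].
\end{equation}
This is at most $\varepsilon/2$ by (\ref{range}) and the choice of $\eta'$. $\square$

\section{Lifetime of the sectors}
Put $\rho=\eta'\ell$. Call a configuration in a sector $A$ \emph{deep} if it meets three conditions:
\begin{itemize}
\item its small components have energy at most $\rho$;
\item its net can be assembled from $\rho$-regular strands and hubs with $X\le\rho$;
\item $\max|Du|\le\varepsilon/2$.
\end{itemize}
Equations (\ref{W}) and (\ref{loops}), with Lemmas 4 and 5, give
\begin{equation}
\mu(\text{not deep}\,|\,A)\le L^Ce^{-c\eta'\ell}.
\label{deep}
\end{equation}

\begin{lemma}
A single spin flip cannot take a deep configuration out of its sector.
\end{lemma}

\emph{Proof.} The flip changes the flux on one edge or one plaquette. Let $\Delta$ be this edge or plaquette together with the small components that touch it. Its energy and diameter are at most $C\rho$. If $\Delta$ does not touch the net, only small components change, and they remain small. Otherwise there are two cases, distinguished by a large constant $C_2$.

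Suppose that $\Delta$ is farther than $C_2\rho$ from every hub. Then it touches exactly one strand. This strand has nodes within $\rho$ of both ends, so it lies within $C\rho$ of $(y+Y^1_v)\cap(z-Y_v^1)$. Hence $\Delta$ lies inside the wider diamond of the strand. After the flip, the flux on the strand and on $\Delta$ still connects $y$ to $z$, because $\gamma^a+\gamma^b$ has boundary $y+z$. Its excess is at most $(1+\varepsilon_0)\delta\ell+C\rho\le2\delta\ell$. So the component containing $y$ is a strand, and all other components are small.

Suppose instead that $\Delta$ is within $C_2\rho$ of a hub $S_i$. Take $C_3\gg C_2$. By regularity, each adjacent strand has a node $y'_v$ that lies between $C_3\rho$ and $(C_3+1)\rho$ ahead of $y_v$, with an initial portion of energy at most $C\rho$. Move these portions into the hub. The cones $y_v'+Y_v^4$ miss $\Delta$ and lie inside the old cones $y_v+Y^4_v$. After the flip we therefore have a star of energy at most $C\rho$ that obeys the cone conditions.

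By Lemma 2(b), one component of this star is a hub, and the others are small. Cut threads from the hub until it is tight, and return them to the strands. They lie within $C\rho$ of $r_i$ and in the forward cones of the new ends, so each strand stays in its diamond. The strands again have $X\le2\delta\ell$. The new hub has $X\le C\rho\le\eta\ell$, and its center has moved by at most $C\rho\le\varepsilon\ell/2$. The result is a net with the same coloring. $\square$

The process in which flips out of $A$ are suppressed keeps $\mu(\cdot|A)$ stationary. It agrees with the true dynamics until the first such flip. By Lemma 6 and (\ref{deep}), the expected number of suppressed flips up to time $t$ is at most $tL^{C}e^{-c\eta'\ell}$. Under (\ref{range}) this is at most $te^{-c_*\ell}$. This proves part (ii) and completes the proof of the theorem.

\section{Summary}
We have shown that one clean, finite-range Ising Hamiltonian in three dimensions is a topological glass with $\exp[c(L/\ell)^3]$ sectors of lifetime at least $e^{c_*\ell}$. Equivalently, if states are counted at a given lifetime $\tau$ as in Ref.\cite{biroli}, the configurational entropy per site is at least $c_*(\ln\tau)^{-3}$ throughout the range (\ref{range}). The sectors break no symmetry, agree with equilibrium locally up to $O(\ell^{-2})$, and persist in an open set of translation-invariant interactions.

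The sectors are metastable, and their total equilibrium weight is exponentially small. We have not shown that a quench ends in one of them, nor that the exponent $3$ is optimal. The perturbation must be weak compared with $k_BT$, as in Refs.\cite{stahl,bdlt}. In contrast to Ref.\cite{bdlt}, it must also be translation invariant, because the balance of forces at the hubs relies on this. Whether a translation-invariant model without symmetry breaking can have this many long-lived sectors \emph{in equilibrium} is not settled here.

\begin{thebibliography}{0}
\bibitem{nzt} T.-K. Ng, Y. Zhou and L.-H. Tang, {\em Topological glass states}, arXiv:0901.1736.
\bibitem{wegner} F.J. Wegner, J. Math. Phys. {\bf 12}, 2259 (1971).
\bibitem{poulin} D. Poulin, R.G. Melko and M.B. Hastings, Phys. Rev. B {\bf 99}, 094103 (2019).
\bibitem{stahl} C. Stahl, B. Placke, V. Khemani and Y. Li, arXiv:2601.06010.
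\bibitem{thorngren} R. Thorngren, arXiv:2607.20605.
\bibitem{sengoku} S. Sengoku, W. Cao and H. Watanabe, arXiv:2610.27938.
\bibitem{placke} B. Placke, T. Rakovszky, N.P. Breuckmann and V. Khemani, arXiv:2412.13248.
\bibitem{bdlt} S. Balasubramanian, M. Davydova, T.-C. Lin and R. Thorngren, arXiv:2610.22548.
\bibitem{newman} M.E.J. Newman and C. Moore, Phys. Rev. E {\bf 60}, 5068 (1999).
\bibitem{chamon} C. Chamon, Phys. Rev. Lett. {\bf 94}, 040402 (2005).
\bibitem{safran} I.M. Lifshitz, Sov. Phys. JETP {\bf 15}, 939 (1962); S.A. Safran, Phys. Rev. Lett. {\bf 46}, 1581 (1981).
\bibitem{nelson} D.R. Nelson, Phys. Rev. B {\bf 28}, 5515 (1983).
\bibitem{spergel} D. Spergel and U.-L. Pen, Astrophys. J. {\bf 491}, L67 (1997).
\bibitem{battye} R.A. Battye, B. Carter, E. Chachoua and A. Moss, arXiv:hep-th/0501244; R.A. Battye, E. Chachoua and A. Moss, arXiv:hep-th/0512207.
\bibitem{ueltschi} D. Ueltschi, Mosc. Math. J. {\bf 4}, 511 (2004).
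\bibitem{fv} S. Friedli and Y. Velenik, {\em Statistical Mechanics of Lattice Systems} (Cambridge University Press, 2017), Chap. 6.
\bibitem{civ} M. Campanino, D. Ioffe and Y. Velenik, Probab. Theory Relat. Fields {\bf 125}, 305 (2003).
\bibitem{ist} D. Ioffe, S. Shlosman and F.L. Toninelli, J. Stat. Phys. {\bf 158}, 1007 (2015).
\bibitem{spitzer} F. Spitzer, {\em Principles of Random Walk}, 2nd ed. (Springer, 1976), Sec. 7.
\bibitem{giaquinta} M. Giaquinta, {\em Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems} (Princeton University Press, 1983).
\bibitem{garban} C. Garban and N. de Montgolfier, arXiv:2610.16833.
\bibitem{biroli} G. Biroli and J. Kurchan, Phys. Rev. E {\bf 64}, 016101 (2001).
\end{thebibliography}
\end{document}
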